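\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Tight Safety Levels in Parallel Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much a contest designer can guarantee herself when her contest runs in parallel with others whose prizes she does not know. Deng, Li, Li and Qi bounded this safety level by the designer's budget share of the total value, gave a strategy that is $16$-competitive with the bound, and asked whether one can do better. We determine the best ratio for every pair of budgets. If the designer's budget is $r$ times that of her opponents, an explicit strategy secures a fraction $1-(1-e^{-r})/r$ of the total value, and no larger fraction can be secured for all value functions. In particular, the optimal competitive ratio is $2$ in general and $e/2$ for equal budgets. For any given value function, we also provide a fully polynomial time approximation scheme (FPTAS) for the strategy with the highest safety level. Finally, we realize the tight guarantee with $n$ actual prizes, at an additive loss of $O(1/n)$.
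\end{abstract}

\section{Introduction}

Crowdsourcing platforms, research funders and conferences run many contests at the same time, and a participant can often enter only one of them. An organizer therefore competes for talent with other organizers. She usually has to announce her prizes before she sees theirs, although she may know roughly how much they can spend. It is then natural to ask what she can secure however their money is divided into prizes.

Deng, Li, Li and Qi \cite{DLLQ22} formalized this question. In their model, designers with fixed budgets announce rank-based prizes, contestants with private skills each select one contest, and a designer collects the total value of the contestants she attracts. The \emph{safety level} of a strategy is its utility against the most harmful strategy of the opponents. If the designer holds a share $p$ of the total budget and the whole population is worth $K$ to her, no strategy has safety level above $pK$. They constructed a strategy with safety level at least $pK/16$, and left the existence of better strategies as their first open problem.

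In this paper we settle that problem, both in the worst case over value functions and, up to a factor $1-\epsilon$, for each individual value function.

\subsection{Main Contributions}

Let $r=p/(1-p)$ be the ratio of the designer's budget to the total budget of her opponents, and let
\[
\alpha(r)=1-\frac{1-e^{-r}}{r}.
\]
Our main result is that every designer can secure $\alpha(r)K$ (Theorem~\ref{thm:lower}), and that $\alpha(r)$ cannot be increased for any $r$ (Theorem~\ref{thm:upper}). The optimal competitive ratio is thus $p/\alpha(r)$. It is always below $2$ and tends to $2$ as $p\to0$. The table compares it with the budget-dependent ratio $8-6p+4\sqrt{(1-p)(4-2p)}$ obtained in the proof of \cite[Theorem 6]{DLLQ22}, which is the best earlier bound we know of.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{l|ccccc}
budget share $p$ & $\to0$ & $1/4$ & $1/2$ & $3/4$ & $\to1$\\ \hline
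ratio in \cite{DLLQ22} & $16$ & $12.98$ & $9.90$ & $6.66$ & $2$\\
optimal ratio & $2$ & $1.67$ & $1.36$ & $1.10$ & $1$
\end{tabular}
\end{center}

The techniques and the further results are as follows.
\begin{itemize}
\item \textbf{Paths.} We replace the opponents' strategy by the path along which the contestants are divided. The designer's utility is linear in her value function, and the cost of forcing a path is linear in her strategy.
\item \textbf{Superposition.} By this linearity, strategies built for threshold value functions can be added together. This gives the tight guarantee. For convex value functions that vanish at the lowest skill, a different strategy attains $pK$ exactly and yields a pure equilibrium among designers who share such a function (Theorem~\ref{thm:convex}).
\item \textbf{Linear programming.} Discretizing the paths turns the max-min problem into linear programs of polynomial size. This gives an FPTAS for the optimal safety level (Theorem~\ref{thm:fptas}). The FPTAS of \cite{DLLQ22} concerns the best response to a known opponent.
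\item \textbf{Finitely many prizes.} Superposition also applies directly to $n$ prizes. For fixed budgets and value function, the loss is $O(1/n)$ (Theorem~\ref{thm:finite}). The general rounding theorem of \cite{DLLQ22} would give $O(n^{-1/3}\sqrt{\ln n})$.
\end{itemize}

\subsection{Related Works}

The model, its relaxation to interim allocation functions, the benchmark $pK$ and the horizontal stretching of strategies are all due to \cite{DLLQ22}. Competitive analysis of safety levels goes back to Tennenholtz \cite{T02}. Lavi and Shiran-Shvarzbard \cite{LS20} applied it to competing contests, in a different model whose objective is effort.

\subsubsection{Multiple Parallel Contests}
Azmat and M\"oller \cite{AM09} and DiPalantino and Vojnovi\'c \cite{DV09} study how contestants sort themselves across contests. Deng et al.\ \cite{DGLLL21} show that contests that are optimal for a monopolist remain equilibrium strategies under competition when contestants are symmetric. The sequel \cite{DLLQ25} to \cite{DLLQ22} adds costly effort and shows that the contestants' choice of contest is unchanged. It also computes an equilibrium of the designers when they share a threshold objective.

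\subsubsection{Budgeted Adversaries}
In the General Lotto game, a player with relative budget $r\le1$ obtains $r/2$ of the prize \cite{H08}. This agrees with $\alpha(r)$ to first order, and it motivated our hard instance, in which widely separated skill levels act as separate battlefields. Worst-case guarantees against a budgeted opponent have also been studied in combinatorial and repeated auctions \cite{NRV21,LHFBT25,FKKMT26}. Pricing the opponent's budget with a Lagrange multiplier is a standard step there, and we use it too. Our basic prize curve makes the opponent indifferent among his options, as does the random bid in the smoothness analysis of first-price auctions by Syrgkanis and Tardos \cite{ST13}. The games in these works differ from ours, and we do not use their theorems.

\subsection{RoadMap}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:paths} introduces paths. Section~\ref{sec:sl} determines the optimal competitive ratio. Section~\ref{sec:fptas} presents the FPTAS, and Section~\ref{sec:finite} returns to $n$ prizes. Section~\ref{sec:conc} concludes. Proofs omitted from the main text are given in full in the appendix.

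\section{Model and Preliminary}
\label{sec:model}

We use the model of \cite{DLLQ22}. There are $m\ge2$ designers and $n\geq 2$ contestants. Each contestant has a private quantile $q$, drawn independently and uniformly from $[0,1]$. A smaller quantile means a higher skill. Designer $j$ has a budget $t_j>0$ per contestant.

In the \emph{original model}, designer $j$ announces prizes $w_1\ge\dots\ge w_n\ge0$ with $\sum_k w_k\le nt_j$ and awards them to her participants in order of skill. Suppose that each rival of a contestant has probability $h$ of joining this contest with a higher skill. Then the contestant's expected prize is
\begin{equation}\label{eq:bern}
x_{\vec w}(h)=\E[w_{Z+1}],\qquad Z\sim\mathrm{Bin}(n-1,h).
\end{equation}
This \emph{interim allocation function} is continuous and non-increasing, and its integral over $[0,1]$ is $\frac1n\sum_kw_k$.

In the \emph{generalized model}, designer $j$ may choose any $x_j\in\mathcal F_{t_j}$. Here $\mathcal F_t$ is the set of non-increasing functions $x:[0,1]\to[0,\infty)$ with $\int_0^1x\le t$. We write $x(h+0)$ for the right limit, with $x(1+0)=x(1)$. We work in this model until Section~\ref{sec:finite}.

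\begin{definition}[Equilibrium of Contestants]
A symmetric strategy is a measurable map $q\mapsto(\pi_1(q),\dots,\pi_m(q))$, giving the probability of joining each contest. Let $H_k(q)=\int_0^q\pi_k$. The strategy is an equilibrium if, for all $q$ and $k$,
\[
\pi_k(q)>0\quad\Longrightarrow\quad x_k(H_k(q)+0)=\max_l x_l(H_l(q)+0).
\]
\end{definition}
An equilibrium exists for every profile of interim allocation functions \cite[Section 4]{DLLQ22}. This is the only result of that paper on which our proofs rely.

Fix a designer $j$. Her value function $v:[0,1]\to[0,\infty)$ is non-increasing, and her utility, divided by $n$, is $\int_0^1v\,dH_j$. We set $v(q)=0$ for $q>1$ and write
\[
M=v(0),\quad K=\int_0^1v,\quad t_{-j}=\sum_{k\ne j}t_k,\quad r=\frac{t_j}{t_{-j}},\quad p=\frac{t_j}{t_j+t_{-j}}.
\]
We assume $K>0$. As in \cite{DLLQ22}, the safety level is defined against a single opponent who holds the budget $t_{-j}$.

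\begin{definition}[Safety Level]
For $x\in\mathcal F_{t_j}$, the safety level $\SL(x)$ is the infimum of $\int_0^1v\,dH_j$ over all $x_{-j}\in\mathcal F_{t_{-j}}$ and all equilibria of the two contests $x,x_{-j}$. Let $\OPT=\sup_{x\in\mathcal F_{t_j}}\SL(x)$. The strategy $x$ is $\Gamma$-competitive if $\SL(x)\ge pK/\Gamma$.
\end{definition}

\section{The Opponent's Choice of Path}
\label{sec:paths}

A \emph{path} is a function $H:[0,1]\to[0,1]$ with $H(0)=0$ such that both $H(q)$ and $q-H(q)$ are non-decreasing. Paths are Lipschitz, and the function $H_j$ of any symmetric strategy is a path. Define
\[
U(H)=\int_0^1v(q)H'(q)\,dq,\qquad
C_x(H)=\int_0^1x(H(q)+0)\,(1-H'(q))\,dq .
\]
The first quantity is the designer's utility. The second is the cost of matching her current offer to every contestant she loses.

\begin{lemma}\label{lem:path}
Let $x\in\mathcal F_{t_j}$ be the strategy of designer $j$.
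\begin{enumerate}
\item Against any number of opponents with total budget $t_{-j}$, every equilibrium satisfies $C_x(H_j)\le t_{-j}$.
\item If a path $H$ satisfies $C_x(H)<t_{-j}$, then $\SL(x)\le U(H)$.
\end{enumerate}
\end{lemma}

All our guarantees use only the first statement, so they also hold against several separate opponents. The second statement recovers the upper bound of \cite{DLLQ22}. Indeed, for $p<p'<1$, the path $H(q)=p'q$ costs at most $(1-p')t_j/p'<t_{-j}$. Hence
\begin{equation}\label{eq:bench}
\OPT\le pK .
\end{equation}

\section{Safety Level of Designer}
\label{sec:sl}

\subsection{Superposition of Threshold Strategies}

Since $v$ is non-increasing and bounded, there is a finite measure $\mu$ on $(0,1]$ with $v(q)=\mu((q,1])$ for almost every $q$. It expresses $v$ as a mixture of threshold functions. By Fubini's theorem,
\begin{equation}\label{eq:layer}
U(H)=\int H(\theta)\,d\mu(\theta),\qquad K=\int\theta\,d\mu(\theta).
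\end{equation}

Let $c=1-e^{-r}$. For a single threshold $\theta$, we look for prizes under which it is expensive to keep $H(\theta)$ below $c\theta$.

\begin{definition}[Guard]
A $\theta$-guard is a continuous non-increasing function $f:[0,1]\to[0,1]$ such that
\[
h+(\theta-h)f(h)\ge c\,\theta\qquad\text{for all }h\in[0,\theta].
\]
\end{definition}

Guards for different thresholds can be added.

\begin{lemma}\label{lem:super}
Let $\Theta\subseteq(0,1]$ be an interval, and let $f_\theta$ be a $\theta$-guard for each $\theta\in\Theta$, jointly measurable in $(\theta,h)$. Put $f=\int_\Theta f_\theta\,d\mu(\theta)$ and $S=\int_0^1f$, and suppose $S>0$. Then $x=(t_j/S)f$ belongs to $\mathcal F_{t_j}$, and
\[
\SL(x)\ge c\int_\Theta\theta\,d\mu(\theta)-\frac Sr .
\]
\end{lemma}
\begin{proof}
The function $x$ is continuous, non-negative and non-increasing, and its integral is $t_j$. Let $H$ be an equilibrium path. For $q\le\theta$ we have $f_\theta(H(q))\ge f_\theta(H(\theta))$, so
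\[
\int_0^1f_\theta(H(q))(1-H'(q))\,dq\;\ge\;f_\theta(H(\theta))\,(\theta-H(\theta))\;\ge\;c\theta-H(\theta).
\]
Integrating over $\Theta$ and using (\ref{eq:layer}) gives $C_f(H)\ge c\int_\Theta\theta\,d\mu-U(H)$. By Lemma~\ref{lem:path}, $C_f(H)=(S/t_j)C_x(H)\le S/r$. \qed
\end{proof}

The smallest $\theta$-guard is $h\mapsto\varphi(h/\theta)$, where
\[
\varphi(s)=\begin{cases}\dfrac{c-s}{1-s}=1-\dfrac{e^{-r}}{1-s},&0\le s\le c,\\[6pt] 0,&s>c.\end{cases}
\]
Since $\int_0^c\frac{ds}{1-s}=r$, we have
\begin{equation}\label{eq:psi}
\psi:=\int_0^\infty\varphi=c-re^{-r},\qquad c-\frac\psi r=1-\frac cr=\alpha(r).
\end{equation}

\begin{theorem}\label{thm:lower}
For every value function and all budgets, the strategy
\[
x^*(h)=\frac{t_j}{\psi K}\int\varphi(h/\theta)\,d\mu(\theta)
\]
belongs to $\mathcal F_{t_j}$ and satisfies
\[
\SL(x^*)\ge\alpha(r)K>\frac{t_j}{t_j+2t_{-j}}\,K .
\]
In particular, $x^*$ is $(2-p)$-competitive.
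\end{theorem}
\begin{proof}
Let $f_\theta(h)=\varphi(h/\theta)$. The expression $h+(\theta-h)f_\theta(h)$ equals $c\theta$ for $h\le c\theta$ and equals $h$ for $h>c\theta$. So $f_\theta$ is a $\theta$-guard, and its integral is $\psi\theta$. Lemma~\ref{lem:super} with $\Theta=(0,1]$ and $S=\psi K$ gives $\SL(x^*)\ge(c-\psi/r)K=\alpha(r)K$.

Next, $e^{-r}>\frac{2-r}{2+r}$. This is clear for $r\ge2$, and for $r<2$ it follows from $\ln\frac{1+r/2}{1-r/2}>r$. Hence $\alpha(r)>\frac r{2+r}=\frac{t_j}{t_j+2t_{-j}}=\frac p{2-p}$. \qed
\end{proof}

The strategy can also be written without $\mu$. It vanishes for $h\ge c$, and for $0<h<c$ Fubini's theorem gives
\[
x^*(h)=\frac{t_je^{-r}}{\psi K}\int_{h/c}^1\frac{h\,v(q)}{(q-h)^2}\,dq .
\]

\subsection{Tightness for Every Budget Ratio}

For a single threshold, $x^*$ is not optimal, because the opponent cannot exceed his budget even with small probability. With many thresholds at widely separated scales, however, he can spend heavily at some scales and little at others. Only his average expense then matters, and the analysis above becomes exact.

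\begin{theorem}\label{thm:upper}
For all budgets $t_j,t_{-j}$ and every $\epsilon>0$, there is a value function with finitely many steps for which $\OPT\le(\alpha(r)+\epsilon)K$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with $\alpha(r)=r/2+O(r^2)$, give the exact answer.

\begin{corollary}
For budget ratio $r$, the smallest $\Gamma$ such that every value function admits a $\Gamma$-competitive strategy is
\[
\frac p{\alpha(r)}=\frac{r^2}{(1+r)(r-1+e^{-r})}.
\]
It equals $e/2$ at $r=1$, and its supremum over $r>0$ is $2$.
\end{corollary}

\subsection{Convex Value Functions}

The instance in Theorem~\ref{thm:upper} is far from convex. For convex value functions that vanish at $q=1$, a horizontally stretched copy of the value function loses nothing.

\begin{theorem}\label{thm:convex}
Suppose $v$ is continuous and convex on $[0,1]$ with $v(1)=0$. Then $x_j(h)=\frac{t_j+t_{-j}}{K}\,v(h/p)$ has safety level exactly $pK$. If all $m$ designers have this value function, these strategies form a pure Nash equilibrium among the designers, however the contestants' equilibrium is selected.
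\end{theorem}

\section{FPTAS for the Optimal Safety Level}
\label{sec:fptas}

For a given instance, $\OPT$ lies between $\alpha(r)K$ and $pK$. We now show how to approach it. Throughout this section the numerical inputs and the values returned by the oracle are rational.

\begin{theorem}\label{thm:fptas}
Given $t_j$, $t_{-j}$, $K$, $M$, $\epsilon\in(0,1)$ and oracle access to $v$, one can compute a staircase strategy $x\in\mathcal F_{t_j}$ with $\SL(x)\ge(1-\epsilon)\OPT$. The running time is polynomial in $1/\epsilon$, in $\log\frac M{pK}$, and in the bit length of the inputs and the oracle answers.
\end{theorem}

\noindent\emph{Proof idea.} By Lemma~\ref{lem:path}, a strategy secures utility $z$ if every path of utility below $z$ costs more than $t_{-j}$. For each path this is a linear constraint on the strategy. We restrict paths to a geometric grid and round their utilities, as is done for the knapsack problem and in \cite{DLLQ22}. The constraints then say that a shortest path in a layered graph is long, which can be expressed by polynomially many linear inequalities. The full proof is in Appendix~\ref{app:fptas}.

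\section{Implementation with $n$ Prizes}
\label{sec:finite}

We return to the original model for designer $j$. Her opponent may still use any strategy of the generalized model. Instead of rounding $x^*$, we build guards that already have the form (\ref{eq:bern}).

\begin{lemma}\label{lem:bin}
For $\theta\in(0,1]$, let $\beta_\theta=(n-1)\theta+e^r$ and $f_\theta(h)=\E[\varphi(Z/\beta_\theta)]$, where $Z\sim\mathrm{Bin}(n-1,h)$. Then $f_\theta$ is a $\theta$-guard, and $\int_0^1f_\theta\le\psi\theta+(e^r-1)/n$.
\end{lemma}

With these guards, the designer secures the optimal fraction of everything outside a top quantile of size $O(1/n)$.

\begin{theorem}\label{thm:finite}
Let $\bar q=\dfrac{e^r-1}{r\,\alpha(r)\,n}$. There is a prize structure $\vec w$ within the budget $nt_j$ such that
\[
\SL(x_{\vec w})\;\ge\;\alpha(r)\int_{\bar q}^\infty v(q)\,dq\;\ge\;\alpha(r)K-\frac{e^r-1}{r}\cdot\frac Mn .
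\]
\end{theorem}

Some top quantile must be given up, as the following example shows.

\begin{example}
Let $q_1<\min\{1,1/(rn)\}$, and let $v$ be the indicator of $[0,q_1]$. Every prize structure has $x_{\vec w}(0)=w_1\le nt_j$. So the path $H(q)=\max\{0,q-q_1\}$ costs at most $nt_jq_1<t_{-j}$, and $\SL(x_{\vec w})=0$ by Lemma~\ref{lem:path}. On the other hand, for $r\le1$ we have $e^r-1\le 2r$ and $\alpha(r)\ge r/3$, so $\bar q\le6/(rn)$. Thus the cutoff is optimal up to a constant factor for a designer who holds at most half of the total budget.
\end{example}

\section{Conclusions and Future Works}
\label{sec:conc}

We have shown that a designer with budget ratio $r$ can secure the fraction $1-(1-e^{-r})/r$ of the total value, and in general no more. This replaces the competitive ratio $16$ by the optimal ratio $2$. The guarantee holds with $n$ prizes up to an $O(1/n)$ loss, and the best strategy for a given value function can be approximated by an FPTAS.

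Three questions remain. First, we do not know whether computing $\OPT$ exactly is NP-hard. Second, the cutoff in Theorem~\ref{thm:finite} grows exponentially in $r$, and we have not determined its correct order for a dominant designer. Third, our upper bound concerns deterministic strategies, as does the definition in \cite{DLLQ22}. It would be interesting to know how much a designer gains by randomizing her prizes in secret.

\appendix
\section*{Appendix}

\section{Missing Proofs in Section~\ref{sec:paths}}

\subsection{Proof of Lemma~\ref{lem:path}}

\begin{proof}
For the first statement, let $k\ne j$. Whenever $\pi_k(q)>0$, the equilibrium condition gives $x(H_j(q)+0)\le x_k(H_k(q)+0)$. Therefore
\[
\int_0^1x(H_j(q)+0)\pi_k(q)\,dq\le\int_0^1x_k(H_k(q)+0)\pi_k(q)\,dq=\int_0^{H_k(1)}x_k\le t_k .
\]
Summing over $k\neq j$ gives $C_x(H_j)\le t_{-j}$.

For the second statement, let $G(q)=q-H(q)$ and $\eta=t_{-j}-C_x(H)>0$. For $0\le b<G(1)$, let $\tau(b)=\max\{q:G(q)\le b\}$. Define the opponent's strategy by
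\[
x_{-j}(b)=\begin{cases}x(H(\tau(b))+0)+\eta,&b<G(1),\\0,&b\ge G(1).\end{cases}
\]
It is non-negative and non-increasing. For $q<1$, we have $G(q)<G(1)$ and $\tau(G(q))=q$ unless $q$ lies in an interval on which $G$ is constant. These intervals have $dG$-measure zero. So the substitution $b=G(q)$ gives $\int_0^1x_{-j}=C_x(H)+\eta G(1)\le t_{-j}$.

Take an equilibrium of the contests $x,x_{-j}$. Let $H^*$ be the designer's path, and let $G^*(q)=q-H^*(q)$. We claim that $H^*\le H$.

Suppose that $H^*(q_2)>H(q_2)$. Let $q_1$ be the last point before $q_2$ at which the two paths agree. For $q\in(q_1,q_2]$ we have $H^*(q)>H(q)$ and $G^*(q)<G(q)$. Every $b\in(G^*(q),G(q))$ has $\tau(b)<q$, and hence
\[
x_{-j}(b)\ge x(H(q)+0)+\eta\ge x(H^*(q)+0)+\eta .
\]
Letting $b$ decrease to $G^*(q)$ shows that type $q$ strictly prefers the opponent. So $H^*$ is constant on $[q_1,q_2]$, and $H^*(q_2)=H(q_1)\le H(q_2)$. This is a contradiction.

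The claim and (\ref{eq:layer}) give $\SL(x)\le U(H^*)\le U(H)$. \qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:sl}}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Choose $s>r$, then $\delta\in(0,1)$ with $\delta\le(1-\delta)e^{-s}$, and then an integer $N\geq 1$, in such a way that
\[
\alpha(s)+\delta+1/N\le\alpha(r)+\epsilon .
\]
Let $\theta_0=0$ and $\theta_i=\delta^{N-i}$ for $1\le i\le N$. Define
\[
v(q)=\sum_{i=1}^N\frac{\mathbf 1[q\le\theta_i]}{\theta_i}.
\]
Then $K=N$ and $U(H)=\sum_iH(\theta_i)/\theta_i$. Fix any $x\in\mathcal F_{t_j}$. We will find a path of small utility and of cost below $t_{-j}$.

\smallskip\noindent\emph{A family of paths.}
Let $z_1,\dots,z_N\in[\delta,1-\delta]$. Both $z_i\theta_i$ and $(1-z_i)\theta_i$ are at least $\delta\theta_i\ge\theta_{i-1}$, so both sequences are non-decreasing. Hence there is a path $H_z$ that, on each interval $[\theta_{i-1},\theta_i]$, rises with slope $1$ to the height $z_i\theta_i$ and then stays flat. The flat part has length at most $(1-z_i)\theta_i$. Thus
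\begin{equation}\label{eq:Hz}
U(H_z)=\sum_{i=1}^Nz_i,\qquad C_x(H_z)\le\sum_{i=1}^N(1-z_i)\,\theta_i\,x(z_i\theta_i).
\end{equation}

\noindent\emph{A random choice.}
Let $\zeta(u)=1-(1-\delta)e^{-su}$ for $u\in[0,1]$. This function is increasing, takes values in $[\delta,1-\delta]$, and satisfies $\zeta'=s(1-\zeta)$. We use systematic sampling. Draw $\omega$ uniformly from $[0,1)$, let $u_i$ be the fractional part of $\omega+i/N$, and set $z_i=\zeta(u_i)$.

Each $u_i$ is uniform, so
\[
\E\big[(1-z_i)\theta_i\,x(z_i\theta_i)\big]=\frac1s\int_\delta^{\zeta(1)}\theta_i\,x(z\theta_i)\,dz\le\frac1s\int_{\delta\theta_i}^{\theta_i}x(h)\,dh .
\]
The intervals $(\delta\theta_i,\theta_i)$ are disjoint. So the cost bound in (\ref{eq:Hz}) has expectation at most $t_j/s<t_{-j}$, and some $\omega$ gives $C_x(H_z)<t_{-j}$.

For every $\omega$, exactly one $u_i$ lies in each interval $[\frac{k-1}N,\frac kN)$. Therefore
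\[
U(H_z)\le\sum_{k=1}^N\zeta(k/N)\le N\int_0^1\zeta+1 .
\]
Moreover, $\int_0^1\zeta=1-(1-\delta)\frac{1-e^{-s}}s\le\alpha(s)+\delta$. Lemma~\ref{lem:path} now gives $\SL(x)\le N(\alpha(s)+\delta)+1\le(\alpha(r)+\epsilon)K$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

\begin{proof}
The integral of $x_j$ is $p(t_j+t_{-j})=t_j$. Let $H$ be an equilibrium path. Lemma~\ref{lem:path} and a change of variables give, respectively,
\[
\int_0^1v(H/p)(1-H')\,dq\le(1-p)K,\qquad\int_0^1v(H/p)H'\,dq\le pK .
\]
Hence $\int_0^1v(H(q)/p)\,dq\le K$.

Since $v(1)=0$, the extension of $v$ by zero is convex on $[0,\infty)$. For almost every $q\in(0,1)$, therefore,
\[
v(H(q)/p)\ge v(q)+v'(q)\,(H(q)/p-q).
\]
The function $v$ is absolutely continuous, and integration by parts gives $\int_0^1v'H=-U(H)$ and $\int_0^1qv'(q)\,dq=-K$. Integrating the last display yields $K\ge2K-U(H)/p$, that is, $U(H)\ge pK$. With (\ref{eq:bench}), we get $\SL(x_j)=pK$.

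Now let all designers have the value function $v$, and let $p_k$ be the budget share of designer $k$. The utilities always sum to $K$. By the argument above, a designer $k$ who uses the stated strategy receives at least $p_kK$, whatever the others do. So designer $j$ receives $p_jK$ in the stated profile, and at most $K-\sum_{k\ne j}p_kK=p_jK$ after any deviation. \qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:fptas}}
\label{app:fptas}

\subsection{The Algorithm}

We may assume that $1/\epsilon$ is an integer. Let $\gamma=\epsilon/8$, $\rho=1+\gamma$ and $z_0=pK/2$. By Theorem~\ref{thm:lower} and (\ref{eq:bench}), $z_0\le\OPT\le2z_0$. Define the grid
\[
a_i=\frac{z_0}M(\rho^i-1)\quad(i\ge0),\qquad d_i=a_i-a_{i-1}\quad(i\ge1).
\]
It satisfies $a_{i+1}=\rho a_i+a_1$ and $d_{i+1}=\rho d_i$. Let $L$ be the least index with $a_L>1$, so that $L=O(\epsilon^{-1}\log(M/z_0))$. Put $\Delta=\gamma z_0/L$, and for $1\le i\le L$ and $0\le k\le L$ let
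\[
u_{i,k}=\left\lfloor\frac{d_i\,v(a_i+a_{k+1})}{\Delta}\right\rfloor .
\]

A vector $y_1\ge\dots\ge y_L\ge0$ describes the staircase $x_y$ on $[0,1]$ that equals $y_i$ on $[a_{i-1},a_i)$. A \emph{schedule} $\vec k$ is a sequence of integers $0=k_0\le k_1\le\dots\le k_L\le L$. It describes an opponent who takes a total mass of about $a_{k_i}$ ahead of the $i$-th stair. Let
\[
u(\vec k)=\sum_{i=1}^Lu_{i,k_i},\qquad\mathrm{cost}(y,\vec k)=\sum_{i=1}^Ly_i\,(a_{k_i}-a_{k_{i-1}}).
\]
For an integer $W\ge0$, let $\mathrm{LP}(W)$ be the following system in $y$:
\begin{gather*}
y_1\ge\dots\ge y_L\ge0,\qquad\sum_{i=1}^Ld_iy_i\le t_j,\\
\mathrm{cost}(y,\vec k)\ge\rho\,t_{-j}\quad\text{for every schedule $\vec k$ with }u(\vec k)<W .
\end{gather*}
The algorithm finds the largest $W\in\{0,1,\dots,2L/\gamma\}$ for which $\mathrm{LP}(W)$ is feasible, and outputs $x_y$ for a solution $y$. Note that $\mathrm{LP}(0)$ is always feasible.

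\subsection{Two Technical Lemmas}

\begin{lemma}\label{lem:sound}
If $y$ solves $\mathrm{LP}(W)$, then $x_y\in\mathcal F_{t_j}$ and $\SL(x_y)\ge W\Delta$.
\end{lemma}
\begin{proof}
The budget constraint holds because $\int_0^1x_y\le\sum_id_iy_i$. Let $H$ be an equilibrium path. For $0\le i\le L$, let $q_i$ be the first point at which $H$ reaches $a_i$, or $q_i=1$ if there is none. Then $q_0=0$ and $q_L=1$. Put $b_i=q_i-H(q_i)$ and $k_i=\max\{k:a_k\le b_i\}$. This defines a schedule, and $a_{k_i}\le b_i<a_{k_i+1}$.

On $[q_{i-1},q_i)$ we have $x_y(H(q)+0)=y_i$. With $y_{L+1}=0$, summation by parts gives
\[
C_{x_y}(H)=\sum_iy_i(b_i-b_{i-1})=\sum_i(y_i-y_{i+1})b_i\ge\sum_i(y_i-y_{i+1})a_{k_i}=\mathrm{cost}(y,\vec k).
\]
By Lemma~\ref{lem:path}, $\mathrm{cost}(y,\vec k)\le t_{-j}<\rho t_{-j}$. Hence $u(\vec k)\ge W$.

If $H$ reaches $a_i$, it rises by $d_i$ on $[q_{i-1},q_i]$, and $q_i=a_i+b_i<a_i+a_{k_i+1}$. So this interval contributes at least $\Delta u_{i,k_i}$ to $U(H)$. If $H$ does not reach $a_i$, then $a_i+a_{k_i+1}>H(1)+b_i=1$, and $u_{i,k_i}=0$. Thus $U(H)\ge\Delta u(\vec k)\ge W\Delta$. \qed
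\end{proof}

\begin{lemma}\label{lem:complete}
If $x\in\mathcal F_{t_j}$ and $0\le W\Delta\le\SL(x)/\rho^3-4\gamma z_0$, then $\mathrm{LP}(W)$ is feasible.
\end{lemma}
\begin{proof}
Extend $x$ by zero beyond $1$, and let $y_i=\rho^2x(a_{i+2})$. This vector is non-negative and non-increasing, and
\[
\sum_id_iy_i=\sum_id_{i+2}\,x(a_{i+2})\le\int_0^1x\le t_j .
\]
Let $\vec k$ be a schedule with $\mathrm{cost}(y,\vec k)<\rho t_{-j}$. We must show that $u(\vec k)\ge W$.

Build a path $H$ as follows. It first rises with slope $1$ for a length $a_3$. Then, for $i=1,\dots,L$, it stays flat for a length $\rho(a_{k_i}-a_{k_{i-1}})$ and rises with slope $1$ for a length $d_{i+3}$. The total length exceeds $1$, and we keep the part over $[0,1]$.

The flat piece of round $i$ has height $a_{i+2}$. So $C_x(H)\le\mathrm{cost}(y,\vec k)/\rho<t_{-j}$. The rising piece of round $i$ has length $\rho^3d_i$ and starts at
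\[
q=a_{i+2}+\rho a_{k_i}\ge a_i+a_1+\rho a_{k_i}=a_i+a_{k_i+1}.
\]
Also, $Ma_3=\gamma z_0(1+\rho+\rho^2)\le3\rho^3\gamma z_0$. By Lemma~\ref{lem:path},
\begin{align*}
\SL(x)\le U(H)&\le Ma_3+\rho^3\sum_id_i\,v(a_i+a_{k_i+1})\\
&\le\rho^3\big(3\gamma z_0+(u(\vec k)+L)\Delta\big)=\rho^3\big(4\gamma z_0+u(\vec k)\Delta\big).
\end{align*}
The assumption on $W$ now gives $u(\vec k)\ge W$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fptas}}

\begin{proof}
Let $W^*$ be the value found by the algorithm. Every $W$ allowed by Lemma~\ref{lem:complete} is at most $2z_0/\Delta=2L/\gamma$, so it lies in the range searched. Hence
\[
W^*\Delta\ge\SL(x)/\rho^3-4\gamma z_0-\Delta\qquad\text{for every }x\in\mathcal F_{t_j}.
\]
Take the supremum over $x$, and use $\rho^{-3}\ge1-3\gamma$ and $\Delta\le\gamma z_0\le\gamma\OPT$. By Lemma~\ref{lem:sound}, the output has safety level at least $(1-8\gamma)\OPT=(1-\epsilon)\OPT$.

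It remains to solve $\mathrm{LP}(W)$ for $W\ge1$ in polynomial time. Consider the layered graph whose nodes are the integer triples $(i,k,s)$ with $0\le i,k\le L$ and $0\le s<W$. For $k'\ge k$ and $s+u_{i,k'}<W$, it has an arc
\[
(i-1,k,s)\longrightarrow(i,k',s+u_{i,k'})\quad\text{of length}\quad y_i(a_{k'}-a_k).
\]
Delete the nodes that cannot be reached from $(0,0,0)$. The directed paths from $(0,0,0)$ to layer $L$ are exactly the schedules with $u(\vec k)<W$, and the length of such a path is $\mathrm{cost}(y,\vec k)$.

All these lengths are at least $\rho t_{-j}$ if and only if there are node potentials $P$ such that
\begin{itemize}
\item $P(0,0,0)=0$;
\item $P(\text{head})\le P(\text{tail})+\text{length}$ for every arc;
\item $P\ge\rho t_{-j}$ at every node of layer $L$.
\end{itemize}
Indeed, sufficiency follows by summing along a path, and for necessity we take $P$ to be the distance from $(0,0,0)$. These are $O(L^4/\gamma)$ linear constraints in $(y,P)$, with rational coefficients of polynomial bit length. So the algorithm makes $O(L^2)$ oracle calls and solves $O(L/\gamma)$ linear programs of polynomial size. \qed
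\end{proof}

\section{Missing Proofs in Section~\ref{sec:finite}}

\subsection{Proof of Lemma~\ref{lem:bin}}

\begin{proof}
Write $b=(n-1)\theta$ and $\beta=b+e^r$. The function $f_\theta$ has the form (\ref{eq:bern}) with non-increasing prizes in $[0,1]$. So it is continuous, non-increasing and takes values in $[0,1]$. Since $\varphi$ is non-increasing,
\[
\int_0^1f_\theta=\frac1n\sum_{z=0}^{n-1}\varphi(z/\beta)\le\frac{c+\beta\psi}n\le\psi\theta+\frac{c+e^r\psi}n .
\]
By (\ref{eq:psi}), $e^r\psi=e^r-1-r$. As $c\le r$, the bound on the integral follows.

For the guard inequality, define, for integers $z\ge0$,
\[
D(z)=\max\{\beta-z,\;e^{-r}\beta\},\qquad g(z)=1-\varphi(z/\beta)=\frac{e^{-r}\beta}{D(z)} .
\]
The function $g$ is non-decreasing and $g(0)=e^{-r}$. Fix $z\ge1$ and let $D=D(z)$. Then $D(z-1)\le D+1$ and $z\ge\beta-D\ge0$. Also $(\beta-b)D=e^rD\ge\beta\ge b$, which means that $\beta D\ge b(D+1)$. These facts give
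\[
\frac zb\,g(z-1)\ge(\beta-D)\frac{e^{-r}\beta}{b(D+1)}\ge e^{-r}\,\frac{\beta-D}D=g(z)-e^{-r}.
\]
Thus $g(z)\le e^{-r}+\frac zb\,g(z-1)$ for all $z\ge0$, where the last term is read as $0$ when $z=0$.

Let $Z\sim\mathrm{Bin}(n-1,h)$ and $Z'\sim\mathrm{Bin}(n-2,h)$. The standard identity for the binomial distribution and the monotonicity of $g$ give
\[
\E[Z\,g(Z-1)]=(n-1)h\,\E[g(Z')]\le(n-1)h\,\E[g(Z)].
\]
Therefore $\E[g(Z)]\le e^{-r}+\frac h\theta\E[g(Z)]$, that is, $(\theta-h)\E[g(Z)]\le e^{-r}\theta$. Finally,
\[
h+(\theta-h)f_\theta(h)=\theta-(\theta-h)\E[g(Z)]\ge c\,\theta ,
\]
as required. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
The second inequality follows from $\int_0^{\bar q}v\le M\bar q$. The first is trivial if $\int_{\bar q}^\infty v=0$, so assume otherwise. Then $\Theta=(\bar q,1]$ has positive $\mu$-measure.

Take the guards $f_\theta$ of Lemma~\ref{lem:bin}, and let $f$ and $S>0$ be as in Lemma~\ref{lem:super}. Set
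\[
w_k=\frac{t_j}S\int_\Theta\varphi\!\left(\frac{k-1}{(n-1)\theta+e^r}\right)d\mu(\theta),\qquad k=1,\dots,n .
\]
These prizes are non-negative and non-increasing, and $x_{\vec w}=(t_j/S)f$ by (\ref{eq:bern}). In particular, they sum to $nt_j$. By Lemmas~\ref{lem:super} and~\ref{lem:bin} and by (\ref{eq:psi}),
\begin{align*}
\SL(x_{\vec w})&\ge\int_\Theta\left(c\theta-\frac{\psi\theta}r-\frac{e^r-1}{rn}\right)d\mu(\theta)\\
&=\alpha(r)\int_\Theta(\theta-\bar q)\,d\mu(\theta)=\alpha(r)\int_{\bar q}^1v(q)\,dq ,
\end{align*}
where the last step is Fubini's theorem. \qed
\end{proof}

\end{document}
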